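# Rigorous Bounds on Spin and Chiral Relaxation Times in the Three-Dimensional Heisenberg Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-glass (SG) and chiral-glass (CG) relaxation in the three-dimensional $\pm J$ Heisenberg model is studied analytically for heat-bath dynamics. For the isotropic model we prove that the spin autocorrelation and its ratio function decay within a time of order $JL^3/T$. This holds for every sample, size $L$, temperature $T$ and waiting time. A matching lower bound holds whenever there is SG order. The finite-size dynamical exponent of the spins therefore obeys $z\le3$ at a finite-temperature transition and $z\le 3+1/\nu$ at a zero-temperature one. Both alternatives exclude the values $z=4.4(4)$, $\nu=1.4(2)$ that accompanied the dynamical estimate $T_{\rm SG}=0$. We also prove that CG order with a sharply peaked overlap distribution forces $\tau_{\rm CG}/\tau_{\rm SG}\to\infty$, whether or not the spins order. Random anisotropy $D$ can sustain spin memory beyond the time $JL^3/T$ only for $L\gtrsim(T/D)^{2/3}$.

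## I. Introduction

A noncoplanar arrangement of Heisenberg spins has a handedness, or chirality. Kawamura proposed that in an isotropic spin glass the chirality freezes while proper rotations remain unbroken [1]. In this scenario, weak random anisotropy converts the CG order into the SG order seen in experiments.

Equilibrium simulations of the three-dimensional Edwards–Anderson model now favor $T_{\rm SG}>0$, but they disagree on the separation of the two transitions. For Gaussian bonds, Ogawa, Uematsu and Kawamura find $T_{\rm CG}=0.142(1)$ and $T_{\rm SG}=0.131^{+0.001}_{-0.006}$ [2]. Other large studies are compatible with a single transition [3–5].

Matsumoto, Hukushima and Takayama (MHT) approached the question through dynamics [6]. They extracted finite-size relaxation times of the $\pm J$ model from the ratio functions of Bhatt and Young [7]. At low temperature the chirality was slower than the spin, and anisotropy slowed the spin markedly. Their scaling analysis gave $T_{\rm CG}/J=0.22(2)$ and, for the spins,
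$$T_{\rm SG}/J=0.0(1),\qquad \nu=1.4(2),\qquad z=4.4(4).\tag{1}$$

It is known that a finite sample loses spin memory by rotating as a whole. Yoshino and Takayama introduced the diffusion time $L^d/T$ of a rigid sample and built a zero-temperature scaling form on it [8]. MHT noticed that Eq. (1) does not fit this form and left the point open. Matsubara, Shirakura and Endoh subtracted the rotation numerically [9]. Berthier and Young showed by simulation that a small sample can imitate spin–chirality decoupling [10]. These works give rigid-body estimates or numerical evidence, and no bound that applies at a critical point or during aging. The rigorous relaxation bounds for $O(n)$ models that we know of concern chains [11] or high temperatures [12].

Here we treat the model, the algorithm and the observables of MHT by exact inequalities. The results go beyond the earlier work in three respects.

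(i) The diffusion time is proved to be an upper bound on spin relaxation, without assuming rigidity, order or equilibrium.

(ii) A lower bound shows that this time is attained in an SG phase. The two bounds confine $z$, settle the point left open by MHT, and give a dynamical criterion for SG order.

(iii) The divergence of $\tau_{\rm CG}/\tau_{\rm SG}$ is derived from a static hypothesis on the chirality alone.

We do not decide whether $T_{\rm SG}<T_{\rm CG}$, and we do not prove that an ordered phase exists.

Section II defines the model and its dynamics. Section III proves the bounds on the ratio functions and relaxation times. Section IV applies them to finite-size scaling and treats the anisotropy. Section V discusses the results.

## II. Model and dynamics

Unit vectors $S_i\in\mathbb R^3$ occupy a periodic cubic lattice with $N=L^3$ sites, where $L\ge4$ is even. The Hamiltonian is
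$$H=-\sum_{\langle ij\rangle}S_i\cdot(J_{ij}+D_{ij})S_j .\tag{2}$$
The $J_{ij}=\pm J$ are independent and symmetrically distributed. Each $D_{ij}$ is a symmetric $3\times3$ matrix whose independent entries are uniform on $[-D,D]$. We write $\beta=1/T$, $\langle\cdots\rangle$ for the thermal average and $[\cdots]$ for the sample average.

Let $x$ and $y$ be the configurations of the two sublattices $A$ and $B$. One Monte Carlo step redraws $x$ from the Gibbs distribution given $y$, and then $y$ given the new $x$ [6,13].

Given the other sublattice, the spins are independent with densities proportional to $e^{\beta h_i\cdot S_i}$, where $h_i$ is the local field. Put $u=\beta|h_i|$ and $\mathcal L(u)=\coth u-1/u$. The conditional covariance matrix $\Gamma_i$ of $S_i$ has the eigenvalue $\mathcal L'(u)$ once and $\mathcal L(u)/u$ twice. Since $\mathcal L$ is concave,
$$0\le\mathcal L'(u)\le\mathcal L(u)/u\le\min(1/3,\,1/u).\tag{3}$$

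The local chirality is $\chi_{i\mu}=S_{i+e_\mu}\cdot(S_i\times S_{i-e_\mu})$. Two configurations have the overlaps
$$q=\frac1N\sum_iS_i\cdot S_i',\qquad q_\chi=\frac1{3N}\sum_{i,\mu}\chi_{i\mu}\chi'_{i\mu}.$$
Let $q(t)$ be the overlap between times $t_w$ and $t_w+t$. The autocorrelation and ratio functions are
$$C_q(t_w,t)=[\langle q(t)\rangle],\qquad R_q(t_w,t)=\frac{[\langle q(t)\rangle]}{[\langle q(t)^2\rangle]^{1/2}},\tag{4}$$
and $C_\chi$, $R_\chi$ are defined in the same way. In equilibrium we omit $t_w$. Overlaps are bounded by one, so $R\ge C$ whenever $C\ge0$.

We use the standard operator description of a two-block sampler [14]. In $L^2$ of the Gibbs measure, let $\Pi_A$ and $\Pi_B$ be the conditional expectations given $x$ and given $y$. One step acts as $\Pi_B\Pi_A$. The operators $P_A=\Pi_A\Pi_B\Pi_A$ and $P_B=\Pi_B\Pi_A\Pi_B$ are positive contractions. In one sample, the equilibrium autocorrelation of a spin $i\in A$ is
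$$c_i(t)=(S_i,P_A^tS_i)=\int_0^1p^t\,d\sigma_i(p),\tag{5}$$
where $\sigma_i$ is a probability measure. The same holds on $B$ with $P_B$.

We consider three relaxation times:

- For $0<r<1$, $\tau_r$ is the last time at which $R>r$. When $R=\overline R(t/\tau)$, as in the analysis of MHT, $\tau_r$ is proportional to $\tau$.
- The integrated spin time is $\tau_{\rm int}=\sum_{t\ge0}C_q(t)$.
- The slowest spin time of a sample is $\tau_{\max}=1/(1-p_{\max})$, where $p_{\max}$ is the largest point in the supports of the $\sigma_i$.

The static quantities come from the matrix $K_{ij}=\langle S_i\cdot S_j\rangle$, whose largest eigenvalue we call $\lambda$ (compare Ref. [15]). The SG susceptibility is $\chi_{\rm SG}=[\operatorname{tr}K^2]/N$. Because $K\ge0$ and $\operatorname{tr}K=N$, we have $[\lambda]\ge\chi_{\rm SG}$. The Edwards–Anderson parameter is $q_{\rm EA}=\lim_{t\to\infty}\limsup_{L\to\infty}C_q(t)$.

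## III. Dynamical ratio function and relaxation time

We begin with the upper bound. Define
$$W=\sum_{\langle ij\rangle}|J_{ij}|=3JN,\qquad \tau_0=\frac1{\ln(1+2T/W)}\le\frac{3JL^3}{2T}+\frac12,\tag{6}$$
and $a(t)=e^{-(t-1/2)/\tau_0}$.

**Theorem 1.** *Let $D=0$. For every sample, initial condition and waiting time, and all $t\ge1$,*
$$|\langle q(t)\rangle|\le a(t),\qquad |\langle q(t)\rangle|\le10\,a(t)\,\langle q(t)^2\rangle^{1/2}.\tag{7}$$
*Consequently $|C_q|\le a(t)$, $|R_q|\le10\,a(t)$, and*
$$\tau_r^{\rm SG}\le\tfrac12+\tau_0\ln(10/r).\tag{8}$$

The proof separates the global rotation from all other motion. The first step is a Cramér–Rao estimate on the rotation group. Write $H(u,v)$ for the energy when $u$ and $v$ occupy opposite sublattices. Let $\rho_\ell$ be the real irreducible representation of $SO(3)$ with angular momentum $\ell$.

**Lemma 1.** *Let $D=0$, fix $u$ and $v$, and draw $G\in SO(3)$ with density proportional to $e^{-\beta H(u,Gv)}$ with respect to Haar measure. Then*
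$$\|\mathbb E\,\rho_\ell(G)\|\le\bigl(1+\ell(\ell+1)T/W\bigr)^{-1/2}.$$

*Proof.* Put $U=-\beta H(u,Gv)$. Let $\partial_n$ be the derivative under left multiplication of $G$ by a rotation about the unit axis $n$. Invariance of Haar measure gives
$$\mathbb E\,\partial_n\psi=-\mathbb E\,\psi\,\partial_nU$$
for smooth $\psi$. The choices $\psi=1$ and $\psi=\partial_nU$ yield
$$\mathbb E\,\partial_nU=0,\qquad \mathbb E(\partial_nU)^2=-\mathbb E\,\partial_n^2U\le\beta W .$$
The last step uses $|\partial_n^2Gv_j|=|n\times(n\times Gv_j)|\le1$.

Write $\partial_nU=n\cdot s$. For a real random variable $Y$, take $n$ along $\mathbb E(sY)$ and apply the Cauchy–Schwarz inequality. This gives $|\mathbb E(sY)|^2\le\beta W\,\mathbb EY^2$.

Now let $X=\rho_\ell(G)e$ for a unit vector $e$, and let $m=\mathbb EX$. The generators $T_1,T_2,T_3$ of $\rho_\ell$ satisfy $\sum_aT_a^{\mathsf T}T_a=\ell(\ell+1)$. Taking $\psi=X$ gives $T_am=-\mathbb E\,s_a(X-m)$. We apply the preceding inequality to each component of $X-m$ and sum:
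$$\ell(\ell+1)|m|^2\le\beta W\,\mathbb E|X-m|^2=\beta W(1-|m|^2).$$
Solving for $|m|$ proves the lemma. ∎

*Proof of Theorem 1.* Condition on the configuration at $t_w$. List the successive sublattice configurations as
$$Z_1=y(t_w),\qquad Z_{2k}=x(t_w+k),\qquad Z_{2k+1}=y(t_w+k).$$
The path $Z=(Z_2,\dots,Z_{2t+1})$ has density $\pi(Z)=\prod_kp(Z_k|Z_{k-1})$, where $p(v|u)\propto e^{-\beta H(u,v)}$. Isotropy gives $p(Ov|Ou)=p(v|u)$ for every rotation $O$.

We resample the path along its group orbit, a device from Monte Carlo statistics [16]. Let $\mathbf O=(O_2,\dots,O_{2t+1})$ rotate each $Z_k$ separately, and put $\bar\pi(Z)=\int\pi(\mathbf OZ)\,d\mathbf O$. Given $Z$, draw $\mathbf O$ with density $\pi(\mathbf OZ)/\bar\pi(Z)$. Then $\mathbf OZ$ has the same law as $Z$. Indeed, $\bar\pi$ is invariant, so the substitution $Z\to\mathbf O^{-1}Z$ gives
$$\iint\psi(\mathbf OZ)\,\frac{\pi(Z)\pi(\mathbf OZ)}{\bar\pi(Z)}\,d\mathbf O\,dZ=\int\psi(Z)\pi(Z)\,dZ .$$

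Set $O_1=1$ and $G_k=O_{k-1}^{-1}O_k$. This change of variables preserves Haar measure, and
$$\pi(\mathbf OZ)=\prod_kp(G_kZ_k|Z_{k-1}).$$
Given $Z$, the $G_k$ are therefore independent, and each has a distribution of the type in Lemma 1.

Condition also on $G_{2t+1}$, and let $\mathbb E$ average over $G_2,\dots,G_{2t}$. On the resampled path,
$$q(t)=\operatorname{tr}(OM),\qquad O=G_2\cdots G_{2t},\qquad M=\frac1N\sum_iv_i\,S_i(t_w)^{\mathsf T}.$$
Here $v_i$ is the spin of $Z_{2t}$ for $i\in A$, and that of $G_{2t+1}Z_{2t+1}$ for $i\in B$. The matrix $M$ is fixed by the conditioning, and its trace norm obeys $\|M\|_1\le1$.

The rotation $O$ has $2t-1$ independent factors. Lemma 1 thus gives $\|\mathbb E\rho_\ell(O)\|\le a(t)$ for $\ell=1,2$. In particular,
$$|\mathbb E\,q(t)|\le a(t)\|M\|_1.\tag{9}$$

For the second moment, use $q(t)^2=\operatorname{tr}\{(O\otimes O)(M\otimes M)\}$ and $O\otimes O=1\oplus\rho_1(O)\oplus\rho_2(O)$. The invariant part contributes $\frac13\operatorname{tr}MM^{\mathsf T}\ge\frac19\|M\|_1^2$. The mean of the remainder is at most $a(t)\|M\otimes M\|_1=a(t)\|M\|_1^2$ in absolute value. Hence
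$$\mathbb E\,q(t)^2\ge\bigl(\tfrac19-a(t)\bigr)\|M\|_1^2.\tag{10}$$

If $a(t)\le1/10$, Eqs. (9) and (10) give $|\mathbb Eq|\le\sqrt{90}\,a(t)(\mathbb Eq^2)^{1/2}$. If $a(t)>1/10$, the bound with constant 10 is trivial. Averaging over the conditioning, and then over samples, preserves these inequalities by the Cauchy–Schwarz inequality. ∎

We turn to the lower bound. It uses the variational argument behind the classical inequality $z\ge2-\eta$ [17]. To obtain the correct factor $1/T$, we need a bound on single-spin fluctuations that is uniform in the sample.

**Lemma 2.** *For $D=0$ and every sample and site, $\langle\operatorname{tr}\Gamma_i\rangle\le\gamma\equiv\min(1,24T/J)$.*

*Proof.* The bound 1 follows from Eq. (3). Choose a neighbor $j$ of $i$, fix all other spins, and integrate out $S_i$. The density of $S_j$ is then proportional to $e^U$, with
$$U=\beta b\cdot S_j+\Phi(h'+J_{ij}S_j),\qquad\Phi(h)=\ln\int e^{\beta h\cdot S}dS .$$
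Here $b$ and $h'$ are the fields of the fixed spins on $j$ and $i$. The gradient of $\Phi$ is $\beta m_i$, where $m_i$ is the conditional mean of $S_i$. Its Hessian is $\beta^2\Gamma_i$.

Let $P_\perp$ project onto the plane normal to $S_j$. The spherical Laplacian of $U$ is
$$\Delta U=\beta^2J^2\operatorname{tr}(P_\perp\Gamma_i)-2\beta\,S_j\cdot(b+J_{ij}m_i).$$
Integration by parts gives $\langle\Delta U\rangle=-\langle|\nabla U|^2\rangle\le0$. By Eq. (3), the largest eigenvalue of $\Gamma_i$ is degenerate, so $\operatorname{tr}(P_\perp\Gamma_i)\ge\frac12\operatorname{tr}\Gamma_i$. Finally $|b+J_{ij}m_i|\le6J$. Thus $\frac12\beta^2J^2\langle\operatorname{tr}\Gamma_i\rangle\le12\beta J$. ∎

**Theorem 2.** *Let $D=0$. In every sample,*
$$\frac{\lambda}{2\gamma}\le\tau_{\max}\le1+\frac{3JN}{2T}.\tag{11}$$
*For all integers $t,t_0\ge0$,*
$$\frac{\chi_{\rm SG}}{2\gamma}\le\tau_{\rm int}\le t_0+\Bigl(1+\frac{3JN}{2T}\Bigr)C_q(t_0),\tag{12}$$
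$$R_q(t)\ge C_q(t)\ge\frac{\chi_{\rm SG}-2\gamma t}{2N}.\tag{13}$$

*Proof.* The measures in Eq. (5) are positive, so Theorem 1 forces $p_{\max}\le(1+2T/W)^{-1}$. This is the upper bound in Eq. (11). It also gives $C_q(t+1)\le(1+2T/W)^{-1}C_q(t)$. Summing over $t\ge t_0$ proves the upper bound in Eq. (12).

Let $w^{(k)}$ be orthonormal eigenvectors of the block of $K$ on $A$, with eigenvalues $\lambda_k$. Put $f_k=\sum_{i\in A}w_i^{(k)}S_i$, so that $\|f_k\|^2=\lambda_k$. Conditional independence and Lemma 2 give
$$(f_k,(1-P_A)f_k)=\|f_k-\Pi_Bf_k\|^2=\sum_{i\in A}(w_i^{(k)})^2\langle\operatorname{tr}\Gamma_i\rangle\le\gamma .$$
Therefore $p_{\max}\ge1-\gamma/\lambda_k$. Jensen's inequality gives $(f_k,P_A^tf_k)\ge\lambda_k(1-\gamma/\lambda_k)_+^t$. The same argument applies to $B$, and hence
$$\sum_ic_i(t)\ge\sum_k\lambda_k(1-\gamma/\lambda_k)_+^t,\tag{14}$$
where $k$ now runs over both blocks.

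Write the Gram matrix as $K=X^*X$ with $X=(X_A,X_B)$. Its nonzero spectrum is that of $X_AX_A^*+X_BX_B^*$. The triangle inequality then gives
$$\lambda\le2\max_k\lambda_k,\qquad\operatorname{tr}K^2\le2\sum_k\lambda_k^2 .$$
The first of these proves the lower bound in Eq. (11). Summing Eq. (14) over $t$ gives at least $\sum_k\lambda_k^2/\gamma$, which proves the lower bound in Eq. (12). The largest term in Eq. (14) is at least $\lambda/2-\gamma t$, which proves Eq. (13). ∎

The chirality is invariant under proper rotations, so Theorem 1 places no limit on its relaxation. We now show that a peaked overlap distribution makes it slower than any fixed multiple of $N$. Overlap bottlenecks have been used to prove slow dynamics in mean-field spin glasses [18]. The following version needs no free-energy barrier that grows with $N$ at a specified rate.

**Theorem 3.** *Let $D\ge0$. Let $\hat q$ be the spin or chiral overlap of independent equilibrium configurations $S,S'$ of one sample, and let $C$ be the corresponding autocorrelation. Let $I$ be a finite union of intervals of total length at most $w$, which may depend on the sample and on $S'$. Let $\varepsilon$ be the probability that the interval from $\hat q-6/N$ to $\hat q+6/N$ is not contained in $I$. Then, for $t\ge1$,*
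$$C(t)\ge[\langle\hat q^2\rangle]-2w^2-\frac{90\,\varepsilon t}N-\frac1{\sqrt{2t}} .\tag{15}$$

*Proof.* Write $\hat q=n^{-1}\sum_\alpha\phi_\alpha(S)\cdot\phi_\alpha(S')$, with $|\phi_\alpha|\le1$ and $n=N$ or $3N$. Fix the sample and $S'$, and put $f=\hat q(\cdot,S')$ and $V=P_A^t$.

We first replace the dynamics by the positive operator $V$. We have
$$(\Pi_B\Pi_A)^t-V=(1-\Pi_A)\Pi_B\Pi_AP_A^{t-1}.$$
For $g$ in the range of $\Pi_A$, $\|(1-\Pi_A)\Pi_Bg\|^2=(g,(P_A-P_A^2)g)$. The squared norm of the difference is thus at most $\max_{0\le p\le1}p^{2t-1}(1-p)\le1/(2t)$. The Cauchy–Schwarz inequality gives $(f,Vf)\le n^{-1}\sum_\alpha(\phi_\alpha,V\phi_\alpha)$. The autocorrelation of the sample is therefore at least $(f,Vf)-(2t)^{-1/2}$.

Next we flatten $f$ on the peaks. Let $\theta(u)=\int_0^u\mathbf 1(v\notin I)\,dv$ and $g=\theta(f)$. Then $|f-g|\le w$.

Each spin enters nine chiralities, so changing one spin changes either overlap by at most $6/N$. The same change moves $g$ by at most $6/N$, and it leaves $g$ unchanged outside the exceptional event of the theorem. Let $\varepsilon'$ be the probability of that event, given the sample and $S'$.

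For independent variables, the Efron–Stein inequality [19] bounds the variance by half the sum of the mean squared changes under single resamplings. Applied to each sublattice, it gives
$$\|(1-\Pi_A)g\|^2,\ \|(1-\Pi_B)g\|^2\le\frac12\cdot\frac N2\Bigl(\frac6N\Bigr)^2\varepsilon'=\frac{9\varepsilon'}N .$$
Using $1-p^t\le t(1-p)$ and the triangle inequality, we obtain
$$(g,(1-V)g)\le\|(1-\Pi_A)g\|^2+t\,\|(1-\Pi_B)\Pi_Ag\|^2\le\frac{45\,\varepsilon't}N .$$
Since $0\le1-V\le1$, it follows that $(f,(1-V)f)\le2w^2+90\varepsilon't/N$. Averaging over $S'$ and the sample proves Eq. (15). ∎

We say that an overlap has *sharp peaks* if the sets $I$ can be chosen so that $w\to0$ and $\varepsilon\to0$ as $L\to\infty$. This is a static property. It expresses that the limiting overlap distribution of a single sample consists of delta functions.

For the chiral overlap, sharp peaks are predicted by the droplet picture [20], by one-step replica symmetry breaking [21], and by full replica symmetry breaking [22]. In the last case the continuous part arises only after the sample average. We use the property as a hypothesis and do not prove it.

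**Corollary.** *Let $D=0$ and fix $T>0$. Suppose that the chiral overlap has sharp peaks and that $q_*=\liminf_L[\langle q_\chi^2\rangle]>0$. Then, for every $s>0$,*
$$\liminf_{L\to\infty}R_\chi(\lceil sN\rceil)\ge q_*,\qquad\limsup_{L\to\infty}R_q(\lceil sN\rceil)\le10\,e^{-2Ts/(3J)}.\tag{16}$$
*In particular, $\tau_r^{\rm CG}/\tau_r^{\rm SG}\to\infty$ for every $r<q_*$.*

*Proof.* Put $t=\lceil sN\rceil$ in Theorems 3 and 1. The first inequality gives $\tau_r^{\rm CG}/N\to\infty$, while $\tau_r^{\rm SG}/N$ is bounded by Eq. (8). ∎

The corollary makes no assumption about SG order.

## IV. Finite-size scaling

Dynamical finite-size scaling postulates
$$\tau(T,L)\simeq L^z\,\overline\tau\bigl((T-T_c)L^{1/\nu}\bigr)\tag{17}$$
with a positive scaling function $\overline\tau$. We examine this form at a fixed value of its argument.

### A. Isotropic case: $D=0$

Equation (8) shows that any asymptotic form (17) for the SG relaxation time must satisfy
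$$z\le3\quad\text{if }T_c>0,\qquad\qquad z\le3+1/\nu\quad\text{if }T_c=0.\tag{18}$$
The second bound follows by setting $T\propto L^{-1/\nu}$.

Throughout the error ranges in Eq. (1), $z\ge4.0$ and $(z-3)\nu\ge1.2$. Both alternatives in Eq. (18) are violated. The fit (1) can therefore describe only an effective scaling over a limited range of sizes, and it does not locate the asymptotic transition.

If the transition were at $T=0$, the exponent would be fixed exactly. Assume the usual zero-temperature form $\chi_{\rm SG}\simeq N\,\overline\chi(TL^{1/\nu})$ with $\overline\chi>0$. For $r<\overline\chi/2$, Eq. (13) bounds $\tau_r$ from below by a constant times $JL^3/T$. Together with Eq. (18), this gives
$$z=3+1/\nu .\tag{19}$$
The relation implied by the scaling form of Yoshino and Takayama [8] is thus forced by the dynamics.

If $T_c>0$, Eq. (11) confines the exponent of $[\tau_{\max}]$ on both sides. With $\chi_{\rm SG}\sim L^{2-\eta}$ it gives $2-\eta\le z\le3$. Suppose in addition that the largest eigenvalue of $K$ scales like the order parameter, so that $[\lambda]\sim(N\chi_{\rm SG})^{1/2}$. Then
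$$\frac{5-\eta}2\le z\le3 .\tag{20}$$

The proofs of Eqs. (7) and (11) apply to any couplings, with $3JN$ replaced by $W=\sum|J_{ij}|$ and with $\gamma=1$. We may therefore use static exponents obtained for Gaussian bonds. The estimates $2-\eta=2.19(2)$ [4] and $1.96(2)$ [5] put the lower end of Eq. (20) near $2.6$ and $2.5$, respectively.

The growth of the coherence length in large systems gives $z\approx5$ [10]. That length is measured with rotation-invariant correlations, to which Theorem 1 does not apply. If its exponent exceeds 3 asymptotically, a single dynamical exponent cannot describe both measurements.

Finally, Eq. (12) gives a criterion that needs no scaling hypothesis. Divide by $N$, let $L\to\infty$, and then let $t_0\to\infty$:
$$\frac{J}{48T}\liminf_L\frac{\chi_{\rm SG}}N\le\liminf_L\frac{\tau_{\rm int}}{L^3}\le\limsup_L\frac{\tau_{\rm int}}{L^3}\le\frac{3J}{2T}\,q_{\rm EA}.\tag{21}$$
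Thus $\tau_{\rm int}/L^3$ is itself an SG order parameter, bounded by the two standard ones. Wherever $\chi_{\rm SG}/N$ stays positive, $\tau_{\rm int}$ is exactly of order $L^3$. Wherever $q_{\rm EA}=0$, it is $o(L^3)$.

### B. Anisotropic case: $D>0$

Anisotropy invalidates the factorization used in Theorem 1. A weaker bound survives. Its proof is a dynamical version of Mermin's classical Bogoliubov argument [23]. Below, $c$ denotes numerical constants.

**Theorem 4.** *For $0\le D\le J$ and $t\ge1$,*
$$C_q(t)\le c\left(\frac{JN}{Tt}+\frac{D^2N}{T^2}\right).\tag{22}$$

*Proof.* Let $\partial_a$ generate the rotation of all spins about the coordinate axis $e_a$. Integration by parts gives
$$\langle\partial_a\psi\rangle=\beta\langle\psi\,\partial_aH\rangle.\tag{23}$$

We first bound the torque $\delta_a^2\equiv\beta^2\langle(\partial_aH)^2\rangle=\beta\langle\partial_a^2H\rangle$. Only the anisotropy contributes, so $\partial_a^2H=\sum_\alpha D_\alpha F_\alpha(S)$. The sum runs over the $18N$ independent matrix entries, and $|F_\alpha|\le c$. Setting $D_\alpha$ to zero changes $\langle F_\alpha\rangle$ by at most $c\beta D$ and makes it independent of $D_\alpha$. Since $[D_\alpha]=0$,
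$$[\delta_a^2]\le c\beta^2D^2N.\tag{24}$$

Take $j\in B$; the other sublattice is treated in the same way. Put $f=\Pi_AP_B^{t-1}S_j$ and $g=\Pi_Bf=P_B^tS_j$. By Eq. (5),
$$\|g\|^2=c_j(2t)\le c_j(t),\qquad\|f\|^2-\|g\|^2=c_j(2t-1)-c_j(2t)\le c_j(t)/t .$$

Differentiating the conditional expectation $g(y)$ gives
$$\partial_ag=\operatorname{Cov}\Bigl(f,\ \beta\sum_{i\in A}\partial_ah_i\cdot S_i\,\Big|\,y\Bigr).$$
Since $\|D_{ij}\|\le3D$, we have $|\partial_ah_i-e_a\times h_i|\le36D$ and $|h_i|\le24J$. By Eq. (3), the second argument of the covariance has conditional variance at most
$$\Lambda=c(\beta JN+\beta^2D^2N).$$
Hence $\|\partial_ag\|^2\le\Lambda(\|f\|^2-\|g\|^2)\le\Lambda c_j(t)/t$.

Now insert $\psi=\partial_aS_j\cdot g$ in Eq. (23), sum over $a$, and use $\sum_a\partial_a^2S_j=-2S_j$:
$$2c_j(t)=\sum_a\Bigl\{\langle\partial_aS_j\cdot\partial_ag\rangle-\beta\langle(\partial_aS_j\cdot g)\,\partial_aH\rangle\Bigr\}\le c_j(t)^{1/2}\Bigl(3\sqrt{\Lambda/t}+\sum_a\delta_a\Bigr).$$
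Therefore $c_j(t)\le c(\Lambda/t+\sum_a\delta_a^2)$. Averaging with Eq. (24) proves Eq. (22). ∎

When $DL^{3/2}\ll T$, spin memory is still lost, up to a small remainder, within a time of order $JL^3/T$. Anisotropy can prevent this only for
$$L\gtrsim(T/D)^{2/3}.\tag{25}$$
This agrees qualitatively with the observation of MHT that the enhancement requires large sizes and low temperatures. We have not proved that Eq. (25) is sufficient.

At fixed $D>0$, suppose that the spin overlap has sharp peaks and a nonvanishing mean square. Theorem 3 then gives $\tau_r^{\rm SG}/L^3\to\infty$ for small $r$, in contrast with Eq. (8). These hypotheses are expected in the anisotropic ordered phase both in the chirality scenario and in the conventional Ising-like one.

## V. Discussion

We have bounded the spin relaxation time of the three-dimensional Heisenberg spin glass from above and below. Theorems 1–4 and Eq. (21) are unconditional. Equations (18)–(20) use the stated scaling forms. The corollary assumes CG order with sharp peaks.

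The results change the interpretation of the dynamical evidence for decoupling. Under the static hypotheses above, two effects reported by MHT become theorems in the large-size limit: the chirality outlasts the spin, and anisotropy lengthens the spin relaxation beyond the diffusion time. Neither derivation assumes $T_{\rm SG}<T_{\rm CG}$. Both would apply equally below a common transition, so these effects cannot by themselves distinguish the two scenarios. This gives a rigorous form to the objection of Berthier and Young [10]. The remaining evidence, the scaling fit with $T_{\rm SG}=0$, has exponents that are excluded by Eq. (18).

A dynamical test of decoupling is still possible. By Eq. (21), a CG phase with $q_{\rm EA}=0$ has $\tau_{\rm int}/L^3\to0$, whereas a phase with static SG order keeps this ratio bounded away from zero. The quantity to follow just below $T_{\rm CG}$ is therefore $\tau_{\rm int}/L^3$. Which behavior the cubic-lattice model shows there remains open.
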